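\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\J{\mathscr J}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\chid{\chi_{\rm dust}}
\def\phid{\phi_{\rm dust}}
\def\DD{\mathsf D}
\def\HH{\mathcal H}

\title{A Sharp Criterion for Continued Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Had\v zi\'c and Jang constructed radial solutions of the Euler--Poisson system with pressure $\rho^\gamma$, $1<\gamma<\frac43$, whose shells fall into the origin one after another, like those of a dust cloud. Their dust clouds have zero energy and a density that is flat at the center to a sufficiently high order $n$. We determine exactly when such solutions exist. Suppose that the shell with label $r$ of a regular dust collapse reaches the origin at time $T(r)$. Then this collapse is the leading order of a classical Euler--Poisson solution with physical vacuum if and only if $(T(r)-T(0))^{4-3\gamma}=O(r^3)$. In the original setting the condition reads $n(4-3\gamma)\ge3$, with equality allowed. We also show that every regular density profile, flat or not, is arbitrarily close to the initial density of a star that collapses in this way.
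\end{abstract}

\tableofcontents

\section{Introduction}

A Newtonian star is a body of compressible gas that is held together by its own gravity and surrounded by vacuum. For the polytropic pressure $\ve\rho^\gamma$, $\gamma>1$, its density $\rho$, velocity $\mathbf u$ and potential $\Phi$ obey the Euler--Poisson system
\begin{equation}\label{EP}
\pa_s\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad
\rho(\pa_s+\mathbf u\cdot\nabla)\mathbf u+\ve\nabla\rho^\gamma+\rho\nabla\Phi=0,\qquad
\nabla^2\Phi=4\pi\rho .
\end{equation}
The surface moves with the gas, and $\rho^{\gamma-1}$ is comparable to the distance from it. This is the physical vacuum condition. If $\gamma\neq\frac43$, a mass-preserving rescaling sets $\ve=1$, so the smallness of $\ve$ required below is a choice of the size of the star.

In a \emph{continued collapse} the shells of the star arrive at the origin at different times, and the solution is followed until the last one has arrived. For dust, that is for $\ve=0$, such solutions are explicit. Guo, Had\v zi\'c and Jang~\cite{GHJ} proved that some of them persist in the presence of pressure. Here we give a necessary and sufficient condition for persistence.

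\subsection{Lagrangian coordinates}

We use the formulation of~\cite{GHJ}. The flow is radial, and the shell with label $r\in[0,1]$ has radius $r\chi(s,r)$ at time $s$. Its density is $w^\alpha/\J[\chi]$, where $w=w(r)$ is a fixed profile and
\[
\alpha=\frac1{\gamma-1},\qquad \J[\chi]=\chi^2(\chi+r\pa_r\chi).
\]
System~\eqref{EP} becomes
\begin{equation}\label{PDE}
\chi_{ss}+\frac{G}{\chi^2}+\ve\frac{\chi^2}{w^\alpha r}\pa_r\big(w^{1+\alpha}\J[\chi]^{-\gamma}\big)=0,\qquad
G(r)=\frac{4\pi}{r^3}\int_0^r w(r')^\alpha r'^2\,dr'.
\end{equation}
We put $g=3\sqrt{G/2}$ and $x(r)=rg(r)^{2/3}$. The mass inside the shell $r$ is $r^3G=\frac29x^3$.

For $m>0$, let $\mathcal S^m$ be the class of functions $f\in C^\infty(0,1)$ such that
\[
|\pa_r^kf|\lesssim_k 1+(1-r)^{m-k}\quad\text{on }[\tfrac12,1),\qquad k\ge0 .
\]
This class is an algebra and is stable under composition with smooth functions. Differentiation lowers $m$ by one, and multiplication by $1-r$ raises it by one. We assume throughout:
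\begin{itemize}
\item[(w)] $w\in C^\infty[0,1)\cap\mathcal S^{1+\alpha}$, $\ w>0$ on $[0,1)$, $\ w(1)=0$ and $w'(1)<0$.
\end{itemize}
Then $w/(1-r)\in\mathcal S^\alpha$, $g\in C^\infty[0,1)\cap\mathcal S^{1+\alpha}$ and $x'\approx w^\alpha$. These classes are needed even if $w$ is smooth up to $r=1$, because $G$ contains a term of order $(1-r)^{1+\alpha}$. We do not assume that $w$ is monotone or flat.

\subsection{Pressureless collapse}\label{S:dust}

Let $\mathfrak a(\theta,E)$ be the Kepler orbit that leaves the origin at $\theta=0$ with energy $E$:
\[
\mathfrak a_{\theta\theta}=-\frac2{9\mathfrak a^2},\qquad \frac12\mathfrak a_\theta^2-\frac2{9\mathfrak a}=E .
\]
By scaling, $\mathfrak a=\theta^{2/3}\mathcal U(E\theta^{2/3})$. The function $\mathcal U$ is smooth and positive on an interval $(e_0,\infty)$, where $e_0<0$ corresponds to the return to the origin. Inverting $\theta=\int_0^{\mathfrak a}(2E+\frac4{9v})^{-1/2}dv$ gives $\mathcal U(e)=1+\frac9{10}e+O(e^2)$.

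\begin{definition}
A \emph{dust collapse} is a solution of~\eqref{PDE} with $\ve=0$ of the form
\[
\chid(s,r)=g(r)^{2/3}\,\mathfrak a\big(T(r)-s,E(r)\big)\quad\text{on}\quad \Xi=\{0\le s<T(r),\ 0\le r\le1\},
\]
such that $\chid>0$ and $\J[\chid]>0$ on $\Xi$. We require $T,E\in C[0,1]\cap\mathcal S^{1+\alpha}$ and $T(0)>0$. We also require that the delay $\Delta=T-T(0)$ and the energy $E$ satisfy
\begin{gather}
rT'\approx\Delta>0\ \text{ on }(0,1],\qquad |(r\pa_r)^k\Delta|\lesssim_k\Delta\ \text{ on }(0,\tfrac12],\label{T}\\
|(r\pa_r)^k(E-E(0))|\lesssim_k r\ \text{ on }(0,\tfrac12].\notag
\end{gather}
\end{definition}

For example, $\Delta=r^n$ satisfies~\eqref{T} for every real $n>0$. With $\theta=T-s$ we have
\begin{equation}\label{dust1}
\chid=(g\theta)^{2/3}\big(1+O(\theta^{2/3})\big),\qquad
\pa_r(r\chid)=\big(x'\theta^{2/3}+\tfrac23xT'\theta^{-1/3}\big)\big(1+O(\theta^{2/3})\big).
\end{equation}
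The leading terms do not depend on $E$. Together with positivity and compactness, this gives
\begin{equation}\label{dust2}
\chid\approx(T-s)^{2/3},\qquad \J[\chid]\approx(T-s)(T-s+\Delta)\qquad\text{on }\Xi .
\end{equation}

\subsection{Main theorem and related works}

\begin{theorem}[Main theorem]\label{T:main}
Let $\gamma>1$ and let $\chid$ be a dust collapse. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The delay satisfies
\begin{equation}\label{Jeans}
\sup_{0<r\le1}\frac{\Delta(r)^{4-3\gamma}}{r^3}<\infty .
\end{equation}
\item[(b)] For some $\ve>0$, equation~\eqref{PDE} has a solution $\chi\in C^2(\Xi)$ with
\begin{equation}\label{claim1}
\chi\approx\chid,\qquad \J[\chi]\approx\J[\chid]\qquad\text{on }\Xi .
\end{equation}
\item[(c)] For every sufficiently small $\ve>0$ there is a solution as in {\rm(b)} such that
\begin{equation}\label{claim2}
\lim_{s\to T(r)}\frac{\chi}{\chid}=\lim_{s\to T(r)}\frac{\J[\chi]}{\J[\chid]}=1\qquad\text{for all }r\in[0,1].
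\end{equation}
\end{enumerate}
If {\rm(a)} holds and $E(0)=0$, the solutions in {\rm(c)} can be chosen so that, uniformly in $\ve$,
\begin{equation}\label{claim3}
\Big|\frac{\chi}{\chid}-1\Big|+\Big|\frac{\J[\chi]}{\J[\chid]}-1\Big|\lesssim
\min\Big\{\sqrt\ve,\ \frac{\ve\,(T(r)-s)^{4/3-\gamma}}{r}\Big\}\qquad\text{on }\Xi .
\end{equation}
\end{theorem}

By~\eqref{claim1} and~\eqref{dust2}, the density of these solutions blows up along the prescribed curve $\Gamma=\{s=T(r)\}$. The mass passes continuously into the origin, and the radius of the star tends to zero as $s\to T(1)$.

Condition~\eqref{Jeans} forces $\gamma<\frac43$. We call it the \emph{Jeans condition} for the following reason. At a time $\Delta(r)$ before the first singularity, the central density is of order $\Delta^{-2}$ and the Jeans mass is of order $\ve^{3/2}\Delta^{4-3\gamma}$. The mass inside the shell $r$ is of order $r^3$.

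The main theorem of~\cite{GHJ} concerns the case $E=0$, $T=1/g$. For that case we obtain the exact range.

\begin{corollary}[Optimal flatness]\label{C:flat}
Let $\gamma>1$, suppose that $-r\pa_r\log g\approx r^n$ on $(0,1]$ for an integer $n\ge1$, and let $\chid=(1-g(r)s)^{2/3}$. If
\[
n(4-3\gamma)\ge3,
\]
then for all small $\ve$ there is a classical solution on $\Xi$ satisfying~\eqref{claim1}--\eqref{claim3}. Otherwise no classical solution satisfies~\eqref{claim1}, for any $\ve>0$.
\end{corollary}

The proof in the arXiv version of~\cite{GHJ} takes $n$ large. Among its requirements are
\[
n>2\lfloor\alpha\rfloor+12\qquad\text{and}\qquad n>\frac{\lfloor\alpha\rfloor+8}{2}\cdot\frac3{4-3\gamma}.
\]
Thus it needs $n\ge19$ in all cases, and $n\to\infty$ as $\gamma\to1$. By Corollary~\ref{C:flat}, the value $n=4$ works exactly for $\gamma\le\frac{13}{12}$, and $n\le3$ never works.

The criterion involves only the collapse time. If the energy is allowed to vary from shell to shell, the density need not be flat at all.

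\begin{corollary}[Arbitrary density profiles]\label{C:any}
Let $w$ be any profile satisfying {\rm(w)}. Let $\Delta\in C[0,1]\cap\mathcal S^{1+\alpha}$ vanish at $0$, set $T=1/g(0)+\Delta$, and assume~\eqref{T} and~\eqref{Jeans}. For all small $\ve$ there is a solution as in Theorem~\ref{T:main}{\rm(c)} with collapse time $T$ such that
\[
\chi(0,\cdot)=1+O(\sqrt\ve),\qquad \J[\chi](0,\cdot)=1+O(\sqrt\ve).
\]
In particular, its initial density on the shell $r$ is $(1+O(\sqrt\ve))w(r)^\alpha$.
\end{corollary}

\begin{remark}\label{R:reg}
Our solutions are exactly homogeneous inside the backward sound cone of the first singular point, and they are $C^3$ for $r<1$. In Corollary~\ref{C:flat} they can be made $C^k$ across that cone for any given $k<(n+15)/6$; see Remark~\ref{R:higher}. We do not claim that they are $C^\infty$. Stability and nonradial collapse are not addressed.
\end{remark}

The other rigorous constructions of collapse for the Euler--Poisson system that we know of describe different regimes; see the survey~\cite{Ha}.
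\begin{enumerate}
\item[(1)] For $\gamma=\frac43$, all shells of a Goldreich--Weber star~\cite{GW} reach the origin together. Chen and Lin~\cite{CL} obtained a collapse of this kind for white dwarfs.
\item[(2)] Self-similar solutions, in which the pressure remains of leading order, were constructed in~\cite{LP,GHJS,Sa}, and with variable entropy in~\cite{AHS}. The radial stability of the Larson--Penston solution is proved in~\cite{LPstab}.
\item[(3)] Pressureless collapse with general velocities is studied in~\cite{HY,WZ}. Its self-similar structure near the first singular point goes back to Penston~\cite{Pe}.
\end{enumerate}
The value of the threshold is already suggested by~\cite{GHJ}. Each term of the expansion used there gains the power $2(\frac43-\gamma-\frac1n)$ of the time to collapse, and this power is positive when $n(4-3\gamma)>3$. At equality there is no gain. For small $n$ the terms also become singular at the center. We therefore use a different method near the center.

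\subsection{Methodology and outline of the proofs}

\emph{Step 1. Evolution in the radius (Sections~\ref{S:app}--\ref{S:energy}).}
Inside the backward sound cone of the first singular point we take the homogeneous collapse, which solves~\eqref{PDE} for every $\ve$. Outside the cone we use the logarithm of the label as the evolution variable and treat $\Gamma$ as a boundary. Gravity destabilizes the evolution in time, but it contributes a \emph{positive} term to the energy of this evolution. No expansion in $\ve$ is needed, and the estimates are scale invariant, so they include the borderline case. A Morawetz multiplier controls the transition between the nearly homogeneous region and the accretion flow.

Flows joined with finite regularity along a sound cone are familiar from the self-similar theory of Whitworth and Summers~\cite{WS}. Exchanging time and space is a standard device in one-dimensional control theory, see for example~\cite{Zu}. Multipliers of the type we use originate in~\cite{Mo}.

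\medskip
\emph{Step 2. The vacuum region (Section~\ref{S:vac}).}
Away from the center we solve backward from $\Gamma$. We borrow the foliation and the ODE solution operators from~\cite{GHJ}, and the weighted spaces from Jang and Masmoudi~\cite{JM}; see also~\cite{CS}. The approximate solution is chosen to agree with the solution of Step 1 on an interval of labels. Finite speed of propagation then joins the two pieces.

\medskip
\emph{Step 3. Necessity (Section~\ref{S:nec}).}
By~\eqref{claim1}, the enthalpy drops by a fixed proportion across the collapsing core. A time average of Bernoulli's law shows that inertia and gravity can sustain this drop only under~\eqref{Jeans}. The kinetic term has a favorable sign, so no assumption on the velocity is needed.

\medskip
Section~\ref{S:proof} assembles these steps and proves the corollaries. Appendix~\ref{A} contains the weighted inequalities used in Step 2.

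\subsection{Notation}

We write $A\lesssim B$ if $A\le cB$ for a constant $c$, and $A\approx B$ if $A\lesssim B\lesssim A$. In Sections~\ref{S:app}--\ref{S:vac} we assume~\eqref{Jeans} and $E(0)=0$, and we set
\[
\beta=\tfrac43-\gamma,\qquad \nu=\frac1\beta>3,\qquad p=5+\frac\nu3>6 .
\]
We first fix $j\in(6,p)$ and a large even integer $N\ge4\nu+8$, both depending only on $\gamma$. We then choose a small $\delta>0$, and finally a small $\ve$. Implicit constants never depend on $\ve$. In Sections~\ref{S:app}--\ref{S:energy} they depend on $\delta$ only when we write $\lesssim_\delta$. The cutoff $\zeta$ is smooth and nonincreasing, with $\zeta=1$ on $(-\infty,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$.

\section{The approximate solution near the center}\label{S:app}

\subsection{Coordinates adapted to the sound cone}

We use the label $x\in(0,\delta]$ and regard $\Delta$ and $E$ as functions of $x$. With $t=T(0)-s$ and $R=r\chi$, equation~\eqref{PDE} reads
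\begin{equation}\label{Req}
R_{tt}+\frac{2x^3}{9R^2}+\frac{\beta^2\eta^2}{\gamma}\frac{R^2}{x^2}\pa_xJ^{-\gamma}=0,\qquad
J=\frac{R^2R_x}{x^2},\qquad \eta^2=\nu^2\gamma(6\pi)^{1-\gamma}\ve .
\end{equation}
This is the Euler--Lagrange equation of
\[
\iint x^2\Big(\frac12R_t^2+\frac{2x^3}{9R}-\frac{\beta^2\eta^2}{\gamma(\gamma-1)}J^{1-\gamma}\Big)dx\,dt .
\]
It has the homogeneous solution $R=xt^{2/3}$, whose backward sound cone is $x=\eta t^\beta$.

Define coordinates $(\sigma,y)$, $y>0$, and an auxiliary function $\theta$ by
\[
x=e^\sigma,\qquad \theta=(xy/\eta)^\nu,\qquad t=\theta-\zeta(y)\Delta(x).
\]
Write $D=y\pa_y$ and $z=1-y$, and put
\[
a=1-\beta\frac\Delta\theta D\zeta\ge1,\qquad
\lambda=\frac{\zeta\,x\Delta'-\Delta D\zeta}{a\theta}\ge0,\qquad q=1+\tfrac23\lambda .
\]
Since $Dt=\nu a\theta>0$, these coordinates cover the region $t>-\Delta(x)$. The curve $\Gamma$ is $y=0$, and the sound cone is $y=1$. The chain rule gives
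\[
\pa_t=\frac{\beta}{a\theta}D,\qquad x\pa_x=\pa_\sigma-(1-\beta\lambda)D .
\]
If $R=x\theta^{2/3}U$, then
\begin{equation}\label{Y}
R_x=\theta^{2/3}qY,\qquad Y=U+q^{-1}U_\sigma-q^{-1}(1-\beta\lambda)DU,\qquad J=\theta^2qU^2Y .
\end{equation}
Up to a constant factor the action is $\iint\omega\mathscr L\,d\sigma\,dy/y$, where $\omega=e^{p\sigma}y^{\nu/3}$ and
\begin{equation}\label{Lag}
\mathscr L=\frac1{2a}\Big(DU+\frac{2\nu}3U\Big)^2+\frac{2\nu^2a}{9U}-\frac{a\,\Pi}{\gamma(\gamma-1)}(U^2Y)^{1-\gamma},\qquad \Pi=y^2q^{1-\gamma}\le y^2 .
\end{equation}
We call the first two terms the dust part and the last term the pressure part. Equation~\eqref{Req} is equivalent to $\mathscr E[U]=0$, where
\[
\mathscr E[U]=\mathscr L_U-(D+\tfrac\nu3)\mathscr L_{DU}-(\pa_\sigma+p)\mathscr L_{U_\sigma}.
\]
Where $a=1$, the dust part of $\mathscr E$ is $-D^2U-\frac\nu3DU+\frac29\nu^2(U-U^{-2})$. Its linearization at $U=1$ is
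\begin{equation}\label{L}
L=-D^2-\tfrac\nu3D+\tfrac23\nu^2,\qquad Ly^m=(\tfrac23\nu-m)(m+\nu)y^m .
\end{equation}
The pressure part of $\mathscr E$ is
\begin{equation}\label{press}
a\,\Pi\,U^{2-2\gamma}Y^{-\gamma}\,q^{-1}x\pa_x\log J .
\end{equation}

\subsection{The source term}

Our approximate solution and its error are
\[
\bar U=\mathcal U\Big(E\,\theta^{2/3}\zeta(y)\,\zeta\big(\tfrac{\theta}{8T(1)}\big)\Big),\qquad
F=-\zeta\big(\tfrac{\theta}{4T(1)}\big)\mathscr E[\bar U].
\]
For $y\le\frac14$ and $\theta\le2T(1)$, the function $\bar U$ represents the dust collapse. For $y\ge\frac12$ it represents the homogeneous solution. We look for $U=\bar U+\xi$ with
\begin{equation}\label{xieq}
\mathscr E[\bar U+\xi]-\mathscr E[\bar U]=F .
\end{equation}
On $\Xi$ we have $\theta\le T(1)$, so there~\eqref{xieq} is exactly~\eqref{Req}.

From now on $y\le1$. Set
\[
\kappa=\frac{\Delta}{\Delta+\theta},\qquad \mu=\frac{\sqrt\Pi}{q}\le y .
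\]
The Jeans condition says that $\Delta^\beta\lesssim x$. Therefore, for $\ve$ small,
\begin{equation}\label{small}
y\kappa^\beta\le y(\Delta/\theta)^\beta\lesssim\eta,\qquad y\kappa\le y\kappa^{\beta/10}\le\delta,\qquad \eta\le\delta .
\end{equation}
Write $f=O^*(h)$ if $|\pa_\sigma^kD^lf|\lesssim_{k,l}h$ for all $k,l\ge0$. By~\eqref{T} we have $\lambda=O^*(\Delta/\theta)$ and $q\approx1+\Delta/\theta$. Hence
\begin{equation}\label{coef}
\bar U-1=O^*(x),\qquad a-1,\ \ q^{-1}-1,\ \ \lambda/q,\ \ D\log q,\ \ \pa_\sigma\log q=O^*(\kappa).
\end{equation}
We refer to these functions and their derivatives as the \emph{coefficients}. They vanish for $y\ge\frac12$. On $y\ge\frac14$ we have $\kappa\le4\delta$. On $y\le\frac14$ we have $a=1$ and $Dq\le0$. Consequently
\begin{equation}\label{coef2}
a-1=O^*(\delta),\qquad \bar U-1=O^*(\delta),\qquad D\log\mu^2\ge2-O(\delta).
\end{equation}

\begin{lemma}\label{L:F}
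The source $F$ vanishes for $y\ge\frac12$, and $F=O^*(\eta y)$.
\end{lemma}

\begin{proof}
The homogeneous solution is exact. This proves the first claim and, by~\eqref{coef}, gives $F=O^*(\kappa+x)$ on $[\frac14,\frac12]$. For $y\le\frac14$ only the pressure part~\eqref{press} contributes to $F$. Since $x\pa_x\log\theta=\lambda$, formulas~\eqref{Y} and~\eqref{coef} give $q^{-1}x\pa_x\log J=O^*(\kappa+x)$. Thus $F=O^*(y^2(\kappa+x))$ everywhere. Finally $y\kappa\lesssim\eta$, and $yx=\eta\theta^\beta\lesssim\eta$ on the support of $F$.
\end{proof}

\begin{theorem}[The solution near the center]\label{T:inner}
If $\delta$ and then $\ve$ are sufficiently small,~\eqref{xieq} has a solution on $\{x\le\delta,\ y>0\}$ that vanishes for $y\ge1$ and satisfies
\begin{equation}\label{innerbound}
|D^l\pa_\sigma^k\xi|\lesssim_\delta\eta\,y\,z^{j/2-l}\qquad\text{for }0<y<1,\quad k+l\le N/2 .
\end{equation}
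In particular $\xi\in C^3$.
\end{theorem}

\section{High-order equations and preparatory bounds}\label{S:prep}

\subsection{The truncated problem}

The principal part of~\eqref{xieq} is $C\xi_{\sigma\sigma}-2BD\xi_\sigma-AD^2\xi$, where
\begin{equation}\label{ABC}
C=a\mu^2U^{2-2\gamma}Y^{-1-\gamma},\qquad B=(1-\beta\lambda)C,\qquad A=a^{-1}-(1-\beta\lambda)^2C .
\end{equation}
Since $C>0$ and $B^2+AC=C/a>0$, the equation is strictly hyperbolic in the direction of $\sigma$.

Fix $\sigma_0<\log\delta$ and $0<y_0<\frac18$. Replace $F$ by $(1-\zeta(\sigma-\sigma_0))F$, which still satisfies Lemma~\ref{L:F}. We solve~\eqref{xieq} for $\sigma\ge\sigma_0$ and $y\ge y_0$, with zero Cauchy data and with $\xi=0$ on $y=y_0$. All compatibility conditions hold. Exactly one characteristic enters at $y_0$, because $A>0$ there.

By the classical theory of one-dimensional mixed problems~\cite{LY}, there is a unique local smooth solution. It has finite speed of propagation. It continues as long as its $C^2$ norm stays bounded and the conditions just listed hold uniformly. For the homogeneous solution the characteristics are $dy/d\sigma=\pm1-y$. Hence $\xi=0$ for $z\le\frac12e^{\sigma_0-\sigma}$, and no boundary terms will arise at $y=1$.

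All bounds below are uniform in $\sigma_0$ and $y_0$. We write
\[
\xi_k=\pa_\sigma^k\xi,\qquad \pa\xi_k=(\xi_k,\ D\xi_k,\ q^{-1}\xi_{k+1}),
\]
\[
S_k=\sum_{l\le k}(|\xi_l|+|D\xi_l|),\qquad |F|_k=\sum_{l\le k}|\pa_\sigma^lF| .
\]
We work on an interval of $\sigma$ on which the following a priori assumption holds:
\begin{equation}\label{boot}
|\pa\xi_k|\le\delta z^2,\qquad k\le N/2 .
\end{equation}
In a product of factors $\pa\xi_l$ whose indices add up to at most $N+1$, this bound applies to every factor except possibly one. Since $|1-\beta\lambda|\le q$, it also gives
\begin{equation}\label{ABC2}
A\approx z,\qquad C\approx\mu^2,\qquad\text{and}\qquad 1-A=B=C=y^2+O(\delta z^2)\ \text{ for }y\ge\tfrac12 .
\end{equation}

\begin{lemma}\label{L:point}
We have
\begin{align}
z|D^2\xi_k|&\lesssim S_k+\Pi\sum_{l\le k+1}|\pa\xi_l|+|F|_k, && k\le N-1,\label{D2}\\
|L\xi_k|&\lesssim\delta S_k+y^2S_{k+2}+|F|_k, && k\le N-2,\quad y\le\tfrac12 .\label{ODE}
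\end{align}
In particular, $|D\pa\xi_k|\lesssim\delta$ for $k<N/2$.
\end{lemma}

\begin{proof}
By~\eqref{press}, equation~\eqref{xieq} has the form
\begin{equation}\label{nondiv}
AD^2\xi=\Phi_0(\xi,D\xi)+\Pi\,\Phi_1(\pa\xi,\pa\xi_1)-F .
\end{equation}
The functions $\Phi_0,\Phi_1$ are smooth, depend smoothly on the coefficients, and vanish at the origin. The function $\Phi_1$ is affine in $\pa\xi_1$.

Apply $\pa_\sigma^k$ and argue by induction on $k$. The right side is bounded as in~\eqref{D2}. It remains to consider $\pa_\sigma^iA\,D^2\xi_{k-i}$ for $i\ge1$. If $i\le N/2$, then $|\pa_\sigma^iA|\lesssim z$ and we use the induction hypothesis. If $i>N/2$, then $|\pa_\sigma^iA|\lesssim z+\Pi\sum_{l\le i}|\pa\xi_l|$. In this case $k-i<N/2$, so the induction hypothesis and~\eqref{boot} also give $|D^2\xi_{k-i}|\lesssim\delta$. This proves~\eqref{D2} and the last claim.

For $y\ge\frac14$, bound~\eqref{ODE} follows from~\eqref{D2}. For $y\le\frac14$, the dust part of~\eqref{xieq} differs from $L\xi$ by a term whose $k$-th derivative is $O(\delta S_k)$. The pressure part carries the factor $\Pi\le y^2$ and is estimated as above.
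\end{proof}

\subsection{The commuted equation}

Let $\mathcal P=\omega^{1/2}\mathscr E'[U]\,\omega^{-1/2}$, where $\mathscr E'[U]$ is the linearization at $U=\bar U+\xi$. Because $\mathscr E$ is variational, $\mathcal P$ is formally symmetric for the measure $d\sigma\,dy/y$. Hence
\[
\mathcal P\psi=-D(AD\psi+B\psi_\sigma)-\pa_\sigma(BD\psi-C\psi_\sigma)+V\psi,\qquad V=\mathcal P1 .
\]

\begin{lemma}\label{L:V}
Let $V_0=\frac{25}{36}\nu^2-\frac54y^2$, so that $V_0\ge5$. Then $|V-V_0|+|V_\sigma|\lesssim\delta$. Moreover,
\begin{equation}\label{sigmader}
|A_\sigma|\lesssim(\kappa+\delta)z^2,\qquad |B_\sigma|\lesssim(\kappa+\delta)z^2\mu,\qquad |C_\sigma|\lesssim(\kappa+\delta)\mu^2,
\end{equation}
and for $y\le\frac12$,
\begin{equation}\label{Dder}
|DA|\lesssim\delta+y^2,\qquad |B|+|DB|+|B_\sigma|\lesssim y\mu,\qquad DC\ge(2-O(\delta))C .
\end{equation}
\end{lemma}

\begin{proof}
At the homogeneous solution, $\mathscr E'=L+y^2\,x\pa_x(x\pa_x+3)$. The function $\omega^{-1/2}$ is a multiple of $x^{-5/2}\theta^{-1/6}$, and applying $\mathscr E'$ to it gives $V_0\,\omega^{-1/2}$.

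In general, by~\eqref{coef2}, the dust part of $V$ is $\frac{25}{36}\nu^2+O(\delta)$ and its $\sigma$-derivative is $O(\delta)$. By~\eqref{press}, the pressure part is $\Pi$ times a smooth function of the coefficients and of $\pa\xi,\pa\xi_1,D\pa\xi$. Since $\Pi=y^2(1+O(\kappa))$, it equals $-\frac54y^2+O(y^2(\kappa+\delta))$, and its $\sigma$-derivative is $O(y^2(\kappa+\delta))$. Now use~\eqref{small}.

The remaining bounds follow by differentiating~\eqref{ABC}, using~\eqref{coef}, \eqref{coef2}, \eqref{boot} and Lemma~\ref{L:point}.
\end{proof}

Put $\psi_k=\omega^{1/2}\xi_k$ and
\[
e[\psi]=A(D\psi)^2+C\psi_\sigma^2+V\psi^2,\qquad e=\sum_{k\le N}e[\psi_k],\qquad \mathcal F=\omega^{1/2}|F|_{N+1}.
\]
By~\eqref{ABC2} and Lemma~\ref{L:V},
\begin{equation}\label{coerc}
e\approx\omega\sum_{k\le N}\big(\xi_k^2+z(D\xi_k)^2+\Pi\,(q^{-1}\xi_{k+1})^2\big).
\end{equation}

\begin{lemma}\label{L:comm}
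For $k\le N$ we have $\mathcal P\psi_k=h^0+Dh^1+h^2$, where
\[
|h^0|+|h^0_\sigma|+|h^1|+|h^1_\sigma|\lesssim\delta z^{3/2}e^{1/2}+\mathcal F,\qquad
|h^2|\lesssim(\kappa+\delta)\mu\,e^{1/2}.
\]
For $y\le\frac12$ we also have $|\mathcal P\psi_k|\lesssim\delta e^{1/2}+\mathcal F$.
\end{lemma}

\begin{proof}
Let $P^0,P^1,P^2$ be the values of $\mathscr L_U,\mathscr L_{DU},\mathscr L_{U_\sigma}$ at $\bar U+\xi$ minus their values at $\bar U$. Let $\mathcal C^i$ be $\pa_\sigma^kP^i$ minus the derivative of $P^i$ at $\xi$ in the direction $\xi_k$. Applying $\pa_\sigma^k$ to~\eqref{xieq} gives the decomposition, with
\[
h^0=\omega^{1/2}\big(\pa_\sigma^kF-\mathcal C^0+\tfrac\nu6\mathcal C^1\big),\qquad
h^1=\omega^{1/2}\mathcal C^1,\qquad h^2=\omega^{1/2}(\pa_\sigma+p)\mathcal C^2 .
\]

The dust part contributes smooth functions of $(\xi,D\xi)$ to $P^0$ and $P^1$, and nothing to $P^2$. The pressure part contributes expressions $\Pi\,\Phi(\pa\xi)$ to $P^0$, $P^1$ and $qP^2$. All of these vanish at $\xi=0$.

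Consequently each term of $\mathcal C^i$ or $\mathcal C^i_\sigma$ is bounded by a product of factors $|\pa\xi_l|$ with $l\le N$, whose indices add up to at most $N+1$. Each term contains either a second such factor or a $\sigma$-derivative of a coefficient. A second factor gains $\delta z^2$. A differentiated coefficient vanishes for $y\ge\frac12$. Otherwise it gains $\delta$ in the dust part and $\kappa+\delta$ in the pressure part. With $\Sigma=(\kappa+\delta)z^2\,\Pi\sum_{l\le N}|\pa\xi_l|$ we therefore have
\[
|\mathcal C^0|+|\mathcal C^0_\sigma|+|\mathcal C^1|+|\mathcal C^1_\sigma|\lesssim\delta z^2S_N+\Sigma,\qquad
|\mathcal C^2|+|\mathcal C^2_\sigma|\lesssim q^{-1}\Sigma .
\]
By~\eqref{coerc}, $\omega^{1/2}\Sigma\lesssim(\kappa+\delta)z^{3/2}\sqrt\Pi\,e^{1/2}$. Since $\kappa\sqrt\Pi\le\delta$, the first claim follows.

Now let $y\le\frac12$. Then $|h^2|\lesssim\delta e^{1/2}$, and it remains to estimate $Dh^1$. The term $\mathcal C^1$ contains only factors $\pa\xi_l$ with $l\le N-1$, whose indices add up to at most $N$. For such $l$,~\eqref{D2} gives $\omega^{1/2}|D\pa\xi_l|\lesssim e^{1/2}+\mathcal F$. We use this when $D$ falls on a factor and all the other factors obey~\eqref{boot}. If another factor has index above $N/2$, the differentiated one has index below $N/2$ and is $O(\delta)$. When $D$ falls on a coefficient, the previous bounds are unchanged. In every case the gain described above persists, so $|Dh^1|\lesssim\delta e^{1/2}+\mathcal F$.
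\end{proof}

\section{Energy estimates}\label{S:energy}

In this section, integrals without limits are over $[y_0,1]$ with respect to $dy/y$. Define
\[
W=\max\{1,(2z)^{-j}\},\qquad f=\kappa^{\beta/10}\zeta(y),\qquad
\HH(\sigma)=\int We,\qquad \mathcal M(\sigma)=\int fe .
\]
By Lemma~\ref{L:F} and~\eqref{small},
\begin{equation}\label{fprop}
\int W\mathcal F^2\lesssim\eta^2e^{p\sigma},\qquad \kappa\le f+4\delta,\qquad yf\le\delta .
\end{equation}

\subsection{The main identity}

\begin{lemma}\label{L:en}
We have
\[
\HH(\sigma)\le(j+O(\delta))\int_{\sigma_0}^\sigma\HH\,d\sigma'+O(1)\int_{\sigma_0}^\sigma\mathcal M\,d\sigma'+O(\delta^{-1}\eta^2e^{p\sigma}).
\]
\end{lemma}

\begin{proof}
Let $\psi=\psi_k$. Direct differentiation gives
\[
\tfrac12\pa_\sigma e[\psi]=\psi_\sigma\mathcal P\psi+D\big[(AD\psi+B\psi_\sigma)\psi_\sigma\big]+\tfrac12Q,
\]
\[
Q=A_\sigma(D\psi)^2+2B_\sigma\psi_\sigma D\psi-C_\sigma\psi_\sigma^2+V_\sigma\psi^2 .
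\]
By Lemma~\ref{L:V}, $|Q|\lesssim(\kappa+\delta)e$. Multiply by $W$ and integrate. There is no boundary term at $y_0$, since $\psi_\sigma=0$ there.

We have $DW=0$ for $y<\frac12$ and $DW=jyW/z$ for $y>\frac12$. In the latter region $B=C$, so
\[
-\frac yz(AD\psi+B\psi_\sigma)\psi_\sigma\le\frac12A(D\psi)^2+\Big(\frac{y^2A}{2z^2}-\frac{yC}z\Big)\psi_\sigma^2 .
\]
By~\eqref{ABC2} the last bracket is $\frac12C+O(\delta)$. The flux term therefore contributes at most $(\frac j2+O(\delta))\int We[\psi]$.

By Lemma~\ref{L:comm}, $|\psi_\sigma h^2|\lesssim(\kappa+\delta)e$. For the other two terms we integrate by parts in both variables:
\[
\int W\psi_\sigma(h^0+Dh^1)=\frac d{d\sigma}\int\big(h^0W\psi-h^1D(W\psi)\big)-\int\big(h^0_\sigma W\psi-h^1_\sigma D(W\psi)\big).
\]
Here $|D(W\psi)|\lesssim Wz^{-1}e^{1/2}$, and $\mathcal F=0$ for $y\ge\frac12$. By Lemma~\ref{L:comm}, both integrals on the right are $O(\delta\HH+\delta^{-1}\eta^2e^{p\sigma})$.

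Finally, $\int\kappa We\le\mathcal M+4\delta\HH$. Sum over $k$, integrate in $\sigma$, and absorb the term $O(\delta)\HH(\sigma)$ into the left side.
\end{proof}

\subsection{A Morawetz estimate}

\begin{lemma}\label{L:mor}
We have
\[
\int_{\sigma_0}^\sigma\mathcal M\,d\sigma'\lesssim\delta\HH(\sigma)+\delta\int_{\sigma_0}^\sigma\HH\,d\sigma'+\delta^{-1}\eta^2e^{p\sigma}.
\]
\end{lemma}

\begin{proof}
The weight $f$ is supported in $y\le\frac12$ and satisfies
\[
|f_\sigma|\lesssim f,\qquad -\tfrac1{10}f-O(\delta)\le Df\le0 .
\]
Let $\psi=\psi_k$ and $v=D\psi+\frac12\psi$. We integrate each part of $fv\,\mathcal P\psi$ by parts, using Lemma~\ref{L:V} and $yf\le\delta$. Up to errors $O(\delta\HH)$,
\begin{align*}
-\int fv\,D(AD\psi)&=\frac12\int A\big[(f+Df)(D\psi)^2+Df\,\psi D\psi\big]+\frac12fA(D\psi)^2\Big|_{y=y_0},\\
\int fv\,V\psi&=\frac12\int\big(fV-\tfrac{25}{36}\nu^2Df\big)\psi^2,\\
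\int fv\,\pa_\sigma(C\psi_\sigma)&=\frac d{d\sigma}\int fCv\psi_\sigma+\frac12\int\big(D(fC)-fC\big)\psi_\sigma^2,\\
-\int fv\,\big[D(B\psi_\sigma)+\pa_\sigma(BD\psi)\big]&=-\frac d{d\sigma}\int fB\big((D\psi)^2+\psi D\psi\big).
\end{align*}
In the last line we used $2vD\psi_\sigma=\pa_\sigma\big((D\psi)^2+\psi D\psi\big)-\psi_\sigma D\psi$.

The boundary term is nonnegative. The two integrals under $d/d\sigma$ are $O(\delta\HH)$. By~\eqref{Dder}, $D(fC)-fC\ge(\frac9{10}f-O(\delta))C$. Since $A\le1$ and $V\ge4$, adding the four lines gives
\[
\frac14\int fe[\psi]\le\frac{dI}{d\sigma}+\int fv\,\mathcal P\psi+O(\delta\HH),\qquad |I|\lesssim\delta\HH .
\]
The last claim of Lemma~\ref{L:comm} bounds the remaining integral by $O(\delta\HH+\delta^{-1}\eta^2e^{p\sigma})$. Sum over $k$ and integrate in $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:inner}}

Lemmas~\ref{L:en} and~\ref{L:mor} give
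\[
\HH(\sigma)\le(j+O(\delta))\int_{\sigma_0}^\sigma\HH\,d\sigma'+O(\delta^{-1}\eta^2e^{p\sigma}).
\]
For small $\delta$ the first constant is less than $p$. Gronwall's inequality then yields $\HH\lesssim_\delta\eta^2e^{p\sigma}$, uniformly in $\sigma_0$. By~\eqref{coerc} and~\eqref{D2},
\[
\int Wy^{\nu/3}\big(\xi_k^2+z(D\xi_k)^2+z^3(D^2\xi_k)^2\big)\lesssim_\delta\eta^2,\qquad k\le N-1 .
\]
Integrating from $y=1$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cone}
|\xi_k|+z|D\xi_k|\lesssim_\delta\eta z^{j/2}\qquad\text{for }y\ge\tfrac12,\quad k\le N-1 .
\end{equation}
For $y\le\frac12$, the Sobolev inequality on unit intervals in $\log y$ gives $S_{N-1}\lesssim_\delta\eta y^{-\nu/6}$.

We improve the last bound by means of~\eqref{ODE}. Let $-\frac\nu6\le m\le1$. By~\eqref{L}, $y^m$ is a strict supersolution for $L$. The maximum principle, followed by interpolation on unit intervals in $\log y$, shows that if $v(y_0)=0$, then
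\[
\sup_{[y_0,1/2]}y^{-m}(|v|+|Dv|)\lesssim\sup_{[y_0,1/2]}y^{-m}|Lv|+|v(\tfrac12)| .
\]
Apply this to $\xi_0,\dots,\xi_k$. For small $\delta$ the term $\delta S_k$ in~\eqref{ODE} is absorbed, and we obtain on $y\le\frac12$
\[
S_{k+2}\lesssim_\delta\eta y^m\quad\Longrightarrow\quad S_k\lesssim_\delta\eta y^{\min\{m+2,1\}} .
\]
After at most $\nu$ steps we reach $S_{N/2+1}\lesssim_\delta\eta y$.

Since $j/2-1>2$, this bound and~\eqref{cone} strictly improve~\eqref{boot} when $\ve$ is small. Lemma~\ref{L:point} bounds the $C^2$ norm. The truncated solution therefore exists up to $\sigma=\log\delta$.

Next divide~\eqref{nondiv} by $A/z$ and apply $(zD)^{l-2}\pa_\sigma^k$. For $y\ge\frac12$ we have $A/z=1+y+z^{-1}y^2\Phi(\pa\xi)$ with $\Phi(0)=0$, so the derivatives of $A/z$ that occur are bounded by the induction hypothesis. Induction on $l$ proves~\eqref{innerbound} for $k+l\le N/2+1$. The Arzel\`a--Ascoli theorem now allows us to send $y_0\to0$ and $\sigma_0\to-\infty$ along a sequence. The limit solves~\eqref{xieq}. Since $j>6$, it is $C^3$ across $y=1$. \qed

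\begin{remark}\label{R:higher}
Suppose that $E=0$ and $\Delta\approx r^n$ with $n\ge\nu$. Then $F=O^*(y^2\kappa)$, and $\kappa\lesssim\min\{1,(\iota/y)^\nu\}$ with $\iota=\eta x^{n\beta-1}$. Hence
\[
\int\mathcal F^2\lesssim e^{p\sigma}\iota^{4+\nu/3}\le\eta^2e^{(5+n/3)\sigma}.
\]
The same proof, with $N>j$, then works for any $j\in(6,5+n/3)$. This gives the regularity stated in Remark~\ref{R:reg}.
\end{remark}

\section{The vacuum region}\label{S:vac}

From now on $\delta$ is fixed, and constants may depend on it. Define $r_0$ by $x(5r_0)=\delta$. On $(0,1]\times[r_0,1]$ we use
\[
\tau=1-\frac s{T(r)},\qquad \DD=\tau\pa_\tau,\qquad \chi=\tau^{2/3}\phi,\qquad M=(1-\tau)\frac{rT'}T,\qquad b=\frac53-\gamma .
\]
Note that $b>2\beta$ and $\alpha>3$. In this section we write
\[
Y=\tau(\phi+r\phi_r)+M(\DD\phi+\tfrac23\phi),\qquad\text{so that}\qquad \J[\chi]=\tau\phi^2Y .
\]
After multiplication by $T^2\tau^{4/3}$, equation~\eqref{PDE} becomes $\mathcal N[\phi]=0$. Here $\mathcal N=\mathcal N_0+\mathcal N_1+\mathcal N_2$ and
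\begin{align*}
\mathcal N_0[\phi]&=(\DD^2+\tfrac13\DD-\tfrac29)\phi+GT^2\phi^{-2},\\
\mathcal N_1[\phi]&=\ve\tau^b\,T^2r^{-2}\phi^2\,wM(\DD-\gamma)(\phi^2Y)^{-\gamma},\\
\mathcal N_2[\phi]&=\ve\tau^{1+b}\,T^2r^{-1}\phi^2\big(w\pa_r+(1+\alpha)w'\big)(\phi^2Y)^{-\gamma}.
\end{align*}

Write $f=O_m(h)$ if $|\DD^l\pa_r^kf|\lesssim h\,(1+(1-r)^{m-k})$ for $k+l$ up to a sufficiently high fixed order. The number of derivatives used below depends only on $\gamma$, and we choose $N$ accordingly.

The dust collapse corresponds to $\phid=(gT)^{2/3}+O_{1+\alpha}(\tau^{2/3})$. By~\eqref{dust2}, it has $\phi\approx1$ and $Y\approx1$. On $[r_0,5r_0]$ we have $y\approx\sqrt\ve\,\tau^\beta\le\frac14$. There Theorem~\ref{T:inner} provides an exact solution $\phi_{\rm in}=\phid+O_{1+\alpha}(\ve\tau^\beta)$.

\subsection{The hierarchy}

\begin{lemma}\label{L:hier}
There is $\bar\phi=\phid+O_{1+\alpha}(\ve\tau^\beta)$ such that $\bar\phi=\phi_{\rm in}$ on $[r_0,4r_0]$ and $\mathcal N[\bar\phi]=O_\alpha(\ve\tau^{1+b})$.
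\end{lemma}

\begin{proof}
Let $\phi=\phid+O_{1+\alpha}(\ve\tau^\beta)$. Then $M,Y=O_\alpha(1)$, and $\mathcal N_2[\phi]=O_\alpha(\ve\tau^{1+b})$. So $\mathcal N_2$ needs no correction. In $\mathcal N_1$, the factor $w$ restores the class $\mathcal S^{1+\alpha}$. Put $\mathcal N_*=\mathcal N_0+\mathcal N_1$. Since $2GT^2\phi^{-3}=\frac49+O_{1+\alpha}(\tau^\beta)$, for $v=O_{1+\alpha}(\ve\tau^m)$ with $m\ge\beta$ we have
\begin{equation}\label{step}
\mathcal N_*[\phi-v]=\mathcal N_*[\phi]-(\DD+1)(\DD-\tfrac23)v+O_{1+\alpha}(\ve\tau^{m+\beta}).
\end{equation}
If $f=O_{1+\alpha}(\ve\tau^m)$ and $m\ne\frac23$, then
\[
v=\tau^{2/3}\int_{\tau_*}^\tau\tau_1^{-8/3}\int_0^{\tau_1}f(\tau_2,r)\,d\tau_2\,d\tau_1
\]
solves $(\DD+1)(\DD-\frac23)v=f$ and obeys the same bound as $f$. Here $\tau_*=1$ if $m<\frac23$, and $\tau_*=0$ if $m>\frac23$. These are the two solution operators of~\cite{GHJ}. They act at each fixed $r$.

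Let $\zeta_1(r)$ be a cutoff equal to $1$ on $[r_0,4r_0]$ and supported in $r<5r_0$. Start from $\phi=\phid+\zeta_1(\phi_{\rm in}-\phid)$, and consider the error
\[
f=\mathcal N_*[\phi]+\zeta_1\mathcal N_2[\phi_{\rm in}] .
\]
It is $O_{1+\alpha}(\ve\tau^\beta)$ and vanishes on $[r_0,4r_0]$. Choose $c\in(0,\beta]$ such that $\beta+ic\ne\frac23$ for all integers $i$. By~\eqref{step}, replacing $\phi$ by $\phi-v$ improves the error by $\tau^c$ and changes nothing on $[r_0,4r_0]$. After finitely many steps, $f=O_{1+\alpha}(\ve\tau^{1+b})$.
\end{proof}

\subsection{The remainder equation}

To avoid a boundary condition at $r_0$, we turn $r_0$ into a second vacuum boundary. Let $d=(r-r_0)(1-r)$. Choose a function $\tilde w$ that is smooth and positive on $(r_0,1)$, equals $r-r_0$ near $r_0$, and equals $w$ on $[2r_0,1]$. Let $\tilde{\mathcal N}$ be $\mathcal N$ with $w$ replaced by $\tilde w$ in $\mathcal N_1$ and $\mathcal N_2$. We solve
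\begin{equation}\label{mod}
\tilde{\mathcal N}[\bar\phi+u]=\tilde{\mathcal N}[\bar\phi]-\mathcal N[\bar\phi].
\end{equation}
The right side is $O_\alpha(\ve\tau^b)$ and vanishes for $r\ge2r_0$.

The coefficient of $\DD^2\phi$ in $\tilde{\mathcal N}[\phi]$ is
\[
\mathcal A_0=1-\gamma\ve\tau^b\tilde w\,T^2M^2r^{-2}\phi^{2-2\gamma}Y^{-1-\gamma}.
\]
After division by $\mathcal A_0$, equation~\eqref{mod} for $\phi=\bar\phi+u$ takes the form
\[
\mathcal N_0[\phi]=\ve\tau^b\mathcal Q[\phi],\qquad
\mathcal Q[\phi]=\tau^2d\,\mathcal A\,\phi_{rr}+\tau d\,\mathcal B\,\DD\phi_r+\mathcal G .
\]
Here $\mathcal A,\mathcal B,\mathcal G$ are smooth functions of $\mathbf v=(\phi,\DD\phi,\tau\phi_r)$ and of a fixed vector of functions $\mathbf c=O_\alpha(1)$. We have
\begin{equation}\label{struct}
\mathcal A=\frac{\gamma\tilde w\,T^2\phi^{2-2\gamma}}{d\,\mathcal A_0Y^{1+\gamma}}\approx1,\qquad
\frac{\pa\mathcal G}{\pa(\tau\phi_r)}=(1+\alpha)\tau d'\mathcal A+O(d).
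\end{equation}
To see the second identity, note that $\mathcal A_0-1$ carries the factor $\tilde w$. The only term of $\mathcal A_0\mathcal G$ that depends on $\phi$ and lacks this factor is $-(1+\alpha)\tau\tilde w'T^2r^{-1}\phi^{2-2\gamma}Y^{-\gamma}$. Moreover $\tilde w'=d'\tilde w/d+O(d)$.

The function $\bar\phi$ solves the same equation up to an error $\bar F=O_\alpha(\ve\tau^{1+b})$, which vanishes on $[r_0,4r_0]$. Subtracting the two equations gives
\begin{equation}\label{ueq}
\begin{gathered}
(\DD^2+\tfrac13\DD-\tfrac23)u=\mathcal R:=\mathcal R_0+\ve\tau^b\mathcal R_1-\bar F,\\
\mathcal R_0=-\tfrac49u-GT^2\big((\bar\phi+u)^{-2}-\bar\phi^{-2}\big),\qquad
\mathcal R_1=\mathcal Q[\bar\phi+u]-\mathcal Q[\bar\phi].
\end{gathered}
\end{equation}
Let $K=\lfloor\alpha\rfloor+6$, and define
\[
\|f\|_k^2=\int_{r_0}^1d^{\alpha+k}|\pa_r^kf|^2\,dr,\qquad \|f\|_X^2=\|f\|_0^2+\|f\|_K^2 .
\]
Since $K<3\alpha$, a function that is $O_\alpha(1)$ is bounded in $X$.

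\begin{lemma}\label{L:prod}
Suppose that $\varrho:=\|u\|_X+\|\DD u\|_X\lesssim\sqrt\ve\,\tau$. Then
\[
\|\mathcal R_0\|_X+\|\mathcal R_0\|_{K-2}\lesssim\tau^\beta\varrho,\qquad \|\mathcal R_1\|_0+\|\mathcal R_1\|_{K-2}\lesssim\varrho .
\]
Moreover,
\[
\pa_r^K\mathcal R_1=\tau^2d^{-\alpha-K}\pa_r\big(d^{\alpha+K+1}\mathcal A\,\pa_r^{K+1}u\big)+\tau d\,\mathcal B\,\pa_r^{K+1}\DD u+O\big(\tau d\,|\pa_r^{K+1}u|\big)+\mathcal R_2,
\]
where $\int d^{\alpha+K}\mathcal R_2^2\,dr\lesssim\varrho^2$.
\end{lemma}

\begin{proof}
Let $\bar{\mathbf v}$ be the value of $\mathbf v$ at $\bar\phi$. The vectors $\mathbf c$ and $\bar{\mathbf v}$ are bounded in the norm $Z$ of Lemma~\ref{L:hardy}, and $\|\mathbf v-\bar{\mathbf v}\|_Z\lesssim\varrho$.

Expand $\pa_r^K\mathcal R_1$ by the chain rule, and write each difference so that it contains a factor $\mathbf v-\bar{\mathbf v}$ or one of its derivatives. Each term carries at most $K$ derivatives in total, or at most $K+1$ together with a factor $d$. There are three cases.
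\begin{itemize}
\item No factor carries more than $K-1$ derivatives. Then Lemma~\ref{L:hardy}(ii) places the term in $\mathcal R_2$.
\item One factor is $\pa_r^K\mathbf c$, $\pa_r^K\bar{\mathbf v}$ or $d\,\pa_r^{K+1}\bar{\mathbf v}$. This factor is $O(1+(1-r)^{\alpha-K})$, which lies in $L^2(d^{\alpha+K}dr)$. The other factors carry at most one derivative, and their product is $O(\varrho)$.
\item At least $K$ derivatives fall on $\mathbf v-\bar{\mathbf v}$. The terms with $\pa_r^Ku$ and $\pa_r^K\DD u$ belong to $\mathcal R_2$. By~\eqref{struct}, the others add up to
\[
\tau^2d\,\mathcal A\,\pa_r^{K+2}u+\big[(K+1+\alpha)\tau^2d'\mathcal A+O(\tau d)\big]\pa_r^{K+1}u+\tau d\,\mathcal B\,\pa_r^{K+1}\DD u .
\]
\end{itemize}
Since $\pa_r\mathcal A$ is bounded, this proves the formula. With $K-2$ derivatives only the first case occurs. With no derivatives we use $X\subset C^2$.

Finally, $\mathcal R_0$ is $u$ times a smooth function of $(gT)^{-2/3}\bar\phi-1$ and $(gT)^{-2/3}u$ that vanishes at the origin. Both arguments are $O(\tau^\beta)$ in $X$, and the same product estimates apply.
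\end{proof}

\subsection{Energy estimates and compactness}

\begin{proposition}\label{P:outer}
For small $\ve$, equation~\eqref{mod} has a solution $u\in C^2((0,1]\times[r_0,1])$ that is $C^3$ for $r_0<r<1$, vanishes on $[2r_0,3r_0]$, and satisfies
\[
\|u\|_X+\|\DD u\|_X\lesssim\ve\tau^{1+b}.
\]
\end{proposition}

\begin{proof}
Let $P_\ell$ be the orthogonal projection in $L^2(d^\alpha dr)$ onto the polynomials of degree at most $\ell$. If $v$ is such a polynomial, so is $d^{-\alpha}\pa_r^k(d^{\alpha+k}\pa_r^kv)$. Integrating by parts $k$ times, we see that on functions $O_\alpha(1)$ the projection $P_\ell$ is also orthogonal for every seminorm $\|\cdot\|_k$. This is the classical orthogonality of the derivatives of the Gegenbauer polynomials.

Fix $\tau_0\in(0,1)$. We solve the finite-dimensional system obtained from~\eqref{ueq} by replacing $\mathcal R$ with $P_\ell\mathcal R$, with zero data at $\tau_0$. Set
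\[
\HH=\|u\|_X^2+\|\DD u\|_X^2+\ve\tau^{2+b}\int d^{\alpha+K+1}\mathcal A\,|\pa_r^{K+1}u|^2\,dr,
\]
and assume a priori that $\HH\le\ve\tau^2$. By Lemmas~\ref{L:hardy} and~\ref{L:prod},
\[
\|P_\ell\mathcal R\|_\infty\lesssim\|\mathcal R\|_0+\|\mathcal R\|_{K-2}\lesssim\tau .
\]
Hence $|\DD^2u|\lesssim\tau$. Formula~\eqref{struct} then gives $|\DD\mathcal A|\lesssim\tau^\beta$.

Take the $X$-inner product of the equation with $2\DD u$. The projection drops out. The linear terms contribute
\[
\tfrac{10}3(u,\DD u)_X-\tfrac23\|\DD u\|_X^2\le\tfrac53\big(\|u\|_X^2+\|\DD u\|_X^2\big)
\]
to $\DD\HH$. We treat the terms of $\pa_r^K\mathcal R_1$ in Lemma~\ref{L:prod} in turn.
\begin{itemize}
\item After integration by parts, the first term produces the derivative of the last summand of $\HH$. The error is $2+b+O(\tau^\beta)$ times that summand.
\item After integration by parts, the second term contributes $O(\ve\tau^{1+b}\HH)$.
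\item The last two terms contribute $O(\sqrt\ve\,\tau^{b/2}\HH)$.
\end{itemize}
Including $\mathcal R_0$ and $\bar F$, we obtain
\[
\DD\HH\le\big(2+b+O(\tau^\beta)\big)\HH+O(\ve\tau^{1+b})\,\HH^{1/2}.
\]
Since $1+b>1+\frac b2$, Gronwall's inequality gives $\HH^{1/2}\lesssim\ve\tau^{1+b}$, uniformly in $\ell$ and $\tau_0$. This improves the a priori bound, so the solution exists on $[\tau_0,1]$.

The space $X$ embeds compactly in $C^2[r_0,1]$, and $\DD^2u$ is bounded. Along a subsequence $\ell\to\infty$, both $u$ and $\DD u$ therefore converge in $C([\tau_0,1];C^2)$. The limit is a $C^2$ solution of~\eqref{ueq}. In the interior, $u$ and $\DD u$ are bounded in $H^K_{\rm loc}$ with $K\ge9$, so the equation gives $u\in C^3$.

On $[\frac32r_0,4r_0]$ we have $\bar F=0$. There $u$ solves a homogeneous linear wave equation with zero data and with characteristic speeds $|dr/d\tau|\lesssim\sqrt\ve$. Hence $u=0$ on $[2r_0,3r_0]$ for small $\ve$. The same compactness argument lets us send $\tau_0\to0$.
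\end{proof}

\section{Necessity of the Jeans condition}\label{S:nec}

\begin{proposition}\label{P:nec}
Let $\gamma>1$ and $\ve>0$. Suppose that $\chi\in C^2(\Xi)$ solves~\eqref{PDE} and satisfies~\eqref{claim1}. Then $\ve\Delta(r)^{8/3-2\gamma}\lesssim r^2$ for small $r$. The constant depends only on $\gamma$, $w$, the dust collapse and the constants in~\eqref{claim1}.
\end{proposition}

\begin{proof}
Let $R=r\chi$ and $\mathfrak h=(1+\alpha)w\J[\chi]^{1-\gamma}$. Multiplying~\eqref{PDE} by $rR_r$ gives
\begin{equation}\label{bern}
\pa_s(R_rR_s)-\tfrac12\pa_r(R_s^2)+\frac{rG}{\chi^2}R_r+\ve\pa_r\mathfrak h=0 .
\end{equation}
For $t=T(0)-s>0$ and $r\le\frac12$, the bounds~\eqref{claim1} and~\eqref{dust2} give
\[
\chi\approx R_r\approx(t+\Delta)^{2/3},\qquad \mathfrak h\approx(t+\Delta)^{2-2\gamma}.
\]
Fix a large constant $\Lambda$. Given a small $r_*$, put $\ell=\Delta(r_*)/\Lambda$. For $\ell\le t\le2\ell$ and $r\le r_*$ we then have
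\[
\chi\approx R_r\approx\ell^{2/3},\qquad 0<\mathfrak h\lesssim\ell^{2-2\gamma},\qquad
\mathfrak h(s,0)-\mathfrak h(s,r_*)\gtrsim\ell^{2-2\gamma}.
\]

Let $\varphi(s)=\varphi_0(t/\ell)$, where $\varphi_0\in C_c^\infty(1,2)$ is fixed and nonzero. Put $\mathcal K(r)=\frac12\int\varphi^2R_s^2\,ds$ and $\mathcal K_*=\max_{[0,r_*]}\mathcal K$. Multiply~\eqref{bern} by $\varphi^2$ and integrate. Since $R_s(s,0)=0$,
\begin{equation}\label{avg}
\mathcal K(r)+\ve\int\varphi^2\big(\mathfrak h(s,0)-\mathfrak h(s,r)\big)ds
=\int_0^r\!\!\int\Big(\varphi^2\frac{r'G}{\chi^2}-2\varphi\varphi'R_s\Big)R_r\,ds\,dr' .
\end{equation}
Set $I_1=r_*^2\ell^{1/3}$ and $I_2=\ve\ell^{3-2\gamma}$. Since $\int\varphi'^2ds\lesssim\ell^{-1}$, the right side is $O(I_1+\sqrt{I_1\mathcal K_*})$ for $r\le r_*$.

Taking the maximum over $r$ in~\eqref{avg} gives $\mathcal K_*\lesssim I_1+I_2$. Now take $r=r_*$ and use $\mathcal K(r_*)\ge0$. We obtain
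\[
I_2\lesssim I_1+\sqrt{I_1(I_1+I_2)} .
\]
Hence $I_2\lesssim I_1$, which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{T:main} and its corollaries}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Clearly (c) implies (b). Proposition~\ref{P:nec} shows that (b) implies (a).

Assume (a), and suppose first that $E(0)=0$. Define $\chi$ by $r\chi=x\theta^{2/3}(\bar U+\xi)$ for $r\le3r_0$, and by $\chi=\tau^{2/3}(\bar\phi+u)$ for $r\ge2r_0$. By Lemma~\ref{L:hier} and Proposition~\ref{P:outer}, the two definitions agree on the overlap. For $r\ge2r_0$, equation~\eqref{mod} says that $\mathcal N[\bar\phi+u]=0$. Near each point of $\Xi$ with $r=0$ we have $\chi=(g(r)t)^{2/3}$. Thus $\chi\in C^2(\Xi)$ solves~\eqref{PDE}, and it is $C^3$ for $r<1$.

We check~\eqref{claim3} in three regions.
\begin{itemize}
\item For $r\ge2r_0$, both $\phi$ and $Y$ differ from their dust values by $O(\ve\tau^\beta)$.
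\item For $r\le3r_0$ and $y\le\frac14$, the function $\bar U$ represents the dust collapse and $\theta=T-s$. By~\eqref{Y} and~\eqref{innerbound}, the left side of~\eqref{claim3} is $O(\eta y)$. Here $\eta y\approx\ve(T-s)^\beta/r$ and $\eta y\lesssim\sqrt\ve$.
\item For $y\ge\frac14$, including the interior of the cone, we have $x\lesssim\eta$ and $\Delta/\theta\lesssim\eta^\nu$. Both the solution and the dust collapse then satisfy $R=x\theta^{2/3}(1+O(\eta))$ and $R_x=\theta^{2/3}(1+O(\eta))$. The right side of~\eqref{claim3} is comparable to $\eta$ in this region.
\end{itemize}
This proves~\eqref{claim3}. It implies~\eqref{claim1}, and also~\eqref{claim2} for $r>0$. At $r=0$ both ratios are identically $1$.

For general $E$, apply this construction to $(g(T-s))^{2/3}$, which is a dust collapse with the same $T$ and zero energy. By~\eqref{dust1} and~\eqref{dust2}, properties~\eqref{claim1} and~\eqref{claim2} are the same for the two dust collapses. Hence (a) implies (c).
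\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:flat}]
Take $T=1/g$ and $E=0$. Then $rT'\approx r^n\approx\Delta$, and~\eqref{T} holds because $g$ is smooth at $0$. Condition~\eqref{Jeans} becomes $n(4-3\gamma)\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:any}]
The function $\pa_E\mathfrak a$ solves $v_{\theta\theta}=\frac49\mathfrak a^{-3}v$. It is positive and increasing for small $\theta$, and therefore stays positive. Thus $\mathcal U'>0$. Moreover $\mathcal U(e)\to0$ as $e\to e_0$, and $\mathcal U(e)\ge\sqrt{2e}$ for $e>0$. So $\mathcal U$ is a diffeomorphism of $(e_0,\infty)$ onto $(0,\infty)$. Put
\[
E=T^{-2/3}\,\mathcal U^{-1}\big((gT)^{-2/3}\big).
\]
Then $E(0)=0$, $\chid(0,r)=1$, and $\chid>0$ on $\Xi$. Since $\Delta\lesssim r^3$, the function $E$ has the required regularity.

It remains to exclude shell crossing. At $r=0$ we have $\J[\chid]=\chid^3>0$. For $r>0$, the function $v=\pa_r(r\chid)$ satisfies
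\[
-v_{ss}+\frac{2G}{\chid^3}\,v=\frac{4\pi w^\alpha}{\chid^2}\ge0,\qquad v(0)=1 .
\]
By~\eqref{dust1}, it is positive near $s=T(r)$. The maximum principle gives $v>0$ on $[0,T(r))$. Thus $\chid$ is a dust collapse, and~\eqref{claim3} at $s=0$ completes the proof.
\end{proof}

\appendix
\section{Hardy--Sobolev inequalities}\label{A}

We keep the notation of Section~\ref{S:vac}, and put $\|f\|_Z=\|f\|_\infty+\|d^{(\alpha+K)/2}\pa_r^{K-1}f\|_{L^2}$.

\begin{lemma}\label{L:hardy}
{\rm(i)} The space $Z$ embeds in $C^{1,c}[r_0,1]$ for some $c>0$. Moreover,
\[
\|f\|_Z+\|f_r\|_Z\lesssim\|f\|_X,\qquad \|f\|_\infty\lesssim\|f\|_0+\|f\|_{K-2}.
\]
{\rm(ii)} Let $k\in\{K-2,K\}$ and $i\in\{0,1\}$. If $1\le k_l\le K-1$ and $\sum_lk_l\le k+i$, then
\[
\Big\|d^{\,i+(\alpha+k)/2}\prod_l\pa_r^{k_l}f_l\Big\|_{L^2}\lesssim\prod_l\|f_l\|_Z .
\]
\end{lemma}

\begin{proof}
Let $I'$ be the middle third of $[r_0,1]$. Hardy's inequality states that
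\[
\int d^mf^2\lesssim\int d^{m+2}f_r^2+\int_{I'}f^2,\qquad m>-1 .
\]
We iterate it, and control the intermediate derivatives on $I'$ by interpolation. This gives
\begin{equation}\label{H1}
\int d^{\alpha+2m+2-K}|\pa_r^mf|^2\lesssim\|f\|_Z^2,\qquad 2\le m\le K-1 .
\end{equation}
For $m=2$ the exponent is $\alpha-\lfloor\alpha\rfloor\in[0,1)$, so $f\in C^{1,c}$. Integrating from $I'$ and using the Cauchy--Schwarz inequality, we also get
\begin{equation}\label{H2}
|\pa_r^mf|\lesssim d^{1-m}\|f\|_Z,\qquad 1\le m\le K-2 .
\end{equation}
In this argument $\|f\|_\infty$ can be replaced by $\|f\|_{L^2(I')}$. Applying it to $f_r$, and to a primitive of $f$, proves the two inequalities in (i).

For (ii), let $k_1$ be the largest index. If $k_1=1$, all factors are bounded. If $k_1\ge2$ and there is only one factor, we use~\eqref{H1} and $2k_1+2\le K+k+2i$. Otherwise the remaining indices are at most $K-2$. By~\eqref{H2}, the product of the remaining factors is $O(d^{1+k_1-k-i})$. The weight left on $|\pa_r^{k_1}f_1|^2$ is $d^{\alpha+2k_1+2-k}$, so~\eqref{H1} applies.
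\end{proof}

\end{document}
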